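# Factorizing the Shifted Topological Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shifted topological vertex counts strict plane partitions with three infinite legs. It has so far been known as a sum of products of skew Schur $Q$-functions. We evaluate this sum. The vertex with two strict legs is an explicit product, and so is the Schur generating function of the full vertex in its third leg. The vertex is not cyclically symmetric, but it obeys a reciprocity law. For the refined vertex, where the factorization fails, we prove a single Pfaffian formula in all three legs.

## 1 Introduction

The topological vertex [1] is the building block of string amplitudes on toric Calabi–Yau threefolds, and it enumerates plane partitions with three prescribed legs [2]. Two deformations of this count concern us. The *refinement* [3] lets the weight of a box depend on its diagonal. The *shift* [4, 5] restricts the count to strict plane partitions and replaces charged fermions by neutral ones.

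Drissi, Jehjouh and Saidi [6] combined the two. They proposed a shifted vertex $\mathcal S_{\lambda\mu\nu}(q)$ and a refinement $\mathcal T_{\lambda\mu\nu}(q,t)$, each written as a sum over an auxiliary partition $\eta$. Foda and Wu [7] constructed a more general Macdonald vertex, studied further in [8, 9]. It is again a sum over $\eta$. To our knowledge, product formulas for the shifted vertex were available only with at most one leg [4, 5, 10, 11].

Our purpose is to remove the sum over $\eta$.

| Legs | Earlier work | This paper |
|---|---|---|
| $(\lambda,\mu,\emptyset)$ | sum over $\eta$ | product, eq. (3.2) |
| $(\lambda,\mu,\nu)$ | sum over $\eta$ | product generating function, eq. (3.1) |
| exchange of legs | cyclicity, assumed in [6] but false | reciprocity, eq. (3.3) |
| $(\lambda,\mu,\nu)$, refined | sum over $\eta$ | one Pfaffian, eq. (4.1) |

The case $\lambda=\mu=\emptyset$ of (3.1) is Kawanaka's $q$-Littlewood identity [12]. The case $\mu=\emptyset$ of (3.2) is Rosengren's evaluation of $Q_\lambda$ on a geometric progression [10]. Formula (4.1) is a shifted counterpart of the fermionic formula for the ordinary vertex, conjectured in [13] and proved in [14].

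Section 2 defines the vertices and recalls what is known. Section 3 proves the product formulas and the reciprocity law. Section 4 treats the refinement, and Section 5 concludes. Section 6 is an appendix of standard tools.

## 2 The shifted vertex: a review

Throughout, $0<q,t<1$. We write $\ell(\lambda)$ for the length of a partition and $\nu'$ for the transpose. The arm, leg and hook lengths of a box $s$ are $a(s)$, $l(s)$, $h(s)$. Put

$$f(d)=\frac{1+q^d}{1-q^d}=-f(-d),\qquad H_\nu=\prod_{s\in\nu}f(h(s)),$$

$$\psi_x(z)=\prod_i\frac{1+x_iz}{1-x_iz}=\exp\sum_{r\text{ odd}}\frac2r\,p_r(x)z^r=\sum_{n\ge0}Q_n(x)z^n .$$

**(a) The vertex.** Let $\lambda,\mu$ be strict partitions and let $\nu$ be any partition. Consider arrays $\pi=(\pi_{ij})$ of nonnegative integers on $\mathbb Z_{>0}^2\setminus\nu$ such that:

- rows and columns weakly decrease;
- the positive entries on each diagonal $j-i=k$ form a strict partition $\pi^{(k)}$;
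- $\pi^{(k)}=\lambda$ for $k\gg0$, and $\pi^{(k)}=\mu$ for $k\ll0$.

Let $\operatorname{comp}(\pi)$ be the number of edge-connected components, finite or infinite, of the positive level sets of $\pi$. Define

$$|\pi|=|\pi^{(0)}|-\tfrac12(|\lambda|+|\mu|)+\sum_{k>0}\big(|\pi^{(k)}|-|\lambda|\big)+\sum_{k<0}\big(|\pi^{(k)}|-|\mu|\big),$$

$$\mathcal S_{\lambda\mu\nu}=\sum_\pi2^{\operatorname{comp}(\pi)}q^{|\pi|},\qquad \mathcal L_{\lambda\mu\nu}=\frac{\mathcal S_{\lambda\mu\nu}}{\mathcal S_{\emptyset\emptyset\emptyset}} .$$

The denominator is the shifted MacMahon function $\prod_{n\ge1}f(n)^n$.

**(b) Transfer matrix and refinement.** Let $U=\{\nu_i-i+\frac12\}_{i\ge1}$. Its complement in $\mathbb Z+\frac12$ is $\{j-\nu_j'-\frac12\}_{j\ge1}$. The step from $\pi^{(m-1/2)}$ to $\pi^{(m+1/2)}$ goes up if $m\in U$ and down otherwise.

Attach a variable $x_i$ to the step $\nu_i-i+\frac12$ and a variable $y_j$ to the step $j-\nu'_j-\frac12$. Give $\pi$ the weight $2^{\operatorname{comp}(\pi)}$, times each variable raised to the number of boxes gained or lost at its step. The total weight is

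$$V_{\lambda\mu\nu}=W_{\lambda\mu}(x,y)\prod_{(i,j)\notin\nu}\frac{1+x_iy_j}{1-x_iy_j},\qquad W_{\lambda\mu}(x,y)=\sum_{\eta\text{ strict}}2^{\ell(\eta)}Q_{\lambda/\eta}(x)\,Q_{\mu/\eta}(y).\tag{2.1}$$

The refined vertex is the case $x_i=t^{i-1/2}q^{-\nu_i}$, $y_j=q^{j-1}t^{1/2-\nu_j'}$:

$$\mathcal T_{\lambda\mu\nu}=W_{\lambda\mu}(x,y)\prod_{s\in\nu}\frac{1+q^{a(s)}t^{l(s)+1}}{1-q^{a(s)}t^{l(s)+1}}\prod_{i,j\ge1}\frac{1+q^{j-1}t^i}{1-q^{j-1}t^i}.\tag{2.2}$$

Up to normalization, this is the vertex of [7] at Macdonald parameters $(0,-1)$. The appendix proves (2.1) and (2.2) in our conventions.

At $t=q$, summation by parts turns the step weights into $q^{|\pi|}$. Hence

$$\mathcal L_{\lambda\mu\nu}=H_\nu\,W_{\lambda\mu}(x_\nu,y_\nu),\qquad x_\nu=(q^{-m})_{m\in U},\quad y_\nu=(q^m)_{m\notin U}.\tag{2.3}$$

The prefactor $H_\nu$ differs from the one in [6], which was fixed by assuming cyclic symmetry. That assumption fails even up to monomial factors, since

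$$\mathcal L_{(1)\emptyset\emptyset}=\frac{2q^{1/2}}{1-q},\qquad \mathcal L_{\emptyset\emptyset(1)}=\frac{1+q}{1-q}.$$

**(c) Two other forms of $W$.** We regard $W_{\lambda\mu}$ as a polynomial in $p_r=p_r(x)$ and $\bar p_r=p_r(y)$, where $r$ is always odd. It is the scalar product of $Q_\lambda(x,\cdot)$ with $Q_\mu(y,\cdot)$. Therefore

$$W_{\lambda\mu}=\Omega\,Q_\lambda(x)Q_\mu(y),\qquad \Omega=\exp\sum_{r}\frac r2\,\frac{\partial^2}{\partial p_r\,\partial\bar p_r}.\tag{2.4}$$

Applying $\Omega$ to the generating function (6.1) gives

$$W_{\lambda\mu}=[z^\lambda w^\mu]\ \prod_{i<j}\frac{\zeta_i-\zeta_j}{\zeta_i+\zeta_j}\prod_a\psi_x(z_a)\prod_b\psi_y(w_b).\tag{2.5}$$

Here $\zeta=(-1/w_{\ell(\mu)},\dots,-1/w_1,z_1,\dots,z_{\ell(\lambda)})$, and each factor is expanded in $\zeta_j/\zeta_i$. Appending a zero part to $\lambda$ does not change (2.5). We do so whenever $\ell(\lambda)+\ell(\mu)$ is odd.

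## 3 Product formula for the shifted vertex

Write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. For a strict partition $\lambda$ set

$$\theta_n=q^{n/2}\frac{(-1;q)_n}{(q;q)_n},\qquad \Theta_\lambda=\prod_a\theta_{\lambda_a}\prod_{a<b}\frac{q^{\lambda_b}-q^{\lambda_a}}{1-q^{\lambda_a+\lambda_b}} .$$

The *double* of $\lambda$ is $D(\lambda)=(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$ in Frobenius notation.

**Proposition 1.** *Let $\lambda,\mu,\sigma$ be strict partitions.*

*(i) As formal series in $u=(u_1,u_2,\dots)$,*

$$\boxed{\ \sum_\nu\mathcal L_{\lambda\mu\nu}\,s_\nu(u)=\mathcal L_{\lambda\mu\emptyset}\prod_{i<j}\frac1{1-u_iu_j}\prod_i\left[\frac{(-qu_i;q)_\infty}{(u_i;q)_\infty}\prod_a\frac{1-q^{\lambda_a}u_i}{1-q^{-\lambda_a}u_i}\prod_b\frac{1+q^{-\mu_b}u_i}{1+q^{\mu_b}u_i}\right]\ }\tag{3.1}$$

*where $s_\nu$ is the ordinary Schur function.*

*(ii) The constant term is*

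$$\boxed{\ \mathcal L_{\lambda\mu\emptyset}=\Theta_\lambda\,\Theta_\mu\prod_{a,b}\frac{1+q^{\lambda_a+\mu_b}}{q^{\lambda_a}+q^{\mu_b}}\ }\tag{3.2}$$

*(iii) The vertex satisfies the reciprocity law*

$$2^{-\ell(\lambda)}\mathcal L_{\lambda,\lambda,D(\sigma)}=2^{-\ell(\sigma)}\mathcal L_{\sigma,\sigma,D(\lambda)}.\tag{3.3}$$

The proof converts an operator that is diagonal on the strict legs into one that adds and removes ribbons on the third leg. This is in the spirit of the shift symmetries of the ordinary melting crystal [15].

Fix $k\ge1$ and put

$$c=q^k,\qquad e_k(\lambda)=\sum_a\big(q^{-k\lambda_a}-q^{k\lambda_a}\big).$$

***Step one: a diagonal operator.*** For a polynomial $g$ in the $p_r$, define

$$Eg=[z^0]\ \frac{\psi_x(z)}{\psi_x(cz)}\ g\big(p_r+(c^{-r}-1)z^{-r}\big).$$

This is a known operator on the neutral Fock space [16]. We recall its spectrum.

Let $\phi(z)$ be the neutral fermion (6.2). Normal ordering gives $[z^0]\,\phi(z)\phi(-cz)=f(k)E$. The anticommutation relations give

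$$[z^0]\,\phi(z)\phi(-cz)=\sum_{n\in\mathbb Z}(-c)^n\phi_{-n}\phi_n=f(k)+\sum_{n>0}(c^{-n}-c^n)(-1)^n\phi_n\phi_{-n}.$$

The operator $(-1)^n\phi_n\phi_{-n}$ multiplies $Q_\lambda$ by $2$ if $n$ is a part of $\lambda$, and by $0$ otherwise. Thus

$$EQ_\lambda=\Big(1+\frac{2e_k(\lambda)}{f(k)}\Big)Q_\lambda .\tag{3.4}$$

***Step two: a ribbon recurrence.*** Fix $\nu$ and specialize $x=x_\nu$, $y=y_\nu$. Introduce

$$R(z)=\frac{\psi_x(z)}{\psi_x(cz)}=\prod_{n\in U}\frac{q^n+z}{q^n-z}\cdot\frac{q^n-cz}{q^n+cz},\tag{3.5}$$

$$\widetilde W(z)=W_{\lambda\mu}\big(p_r+(c^{-r}-1)z^{-r},\ \bar p_r+(1-c^r)z^r\big).$$

The function $\widetilde W$ is a Laurent polynomial. We apply the residue theorem to $R\,\widetilde W\,dz/z$.

Put $\varepsilon_m=\mathbf 1_U(m)-\mathbf 1_U(m+k)$. Only finitely many $\varepsilon_m$ are nonzero, and their sum is $k$. Collecting factors in (3.5), we find

$$R(z)=\prod_m\Big(\frac{q^m+z}{q^m-z}\Big)^{\varepsilon_m}=(-1)^k\,\frac{\psi_y(1/(cz))}{\psi_y(1/z)}.\tag{3.6}$$

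So $R$ is rational. Its poles are simple and of two kinds:

- $z=q^m$, where $m\in U$ and $m'=m+k\notin U$;
- $z=-q^{m-k}$, where $m\in U$ and $m'=m-k\notin U$.

Replacing $m$ by $m'$ in $U$ produces a partition $\tilde\nu$. In the first case a $k$-ribbon is added to $\nu$, and in the second case one is removed. The height $\mathrm{ht}$ of the ribbon is the number of elements of $U$ strictly between $m$ and $m'$.

Because $r$ is odd, the shifts in $\widetilde W$ take the same form at both kinds of pole:

$$p_r\mapsto p_r+q^{-rm'}-q^{-rm},\qquad \bar p_r\mapsto\bar p_r+q^{rm}-q^{rm'}.$$

The value of $\widetilde W$ at the pole is therefore $W_{\lambda\mu}(x_{\tilde\nu},y_{\tilde\nu})$.

Next we compute the residue of $R\,dz/z$. The factor $n=m$ of (3.5) contributes $-2/f(k)$ at a pole of the first kind and $+2/f(k)$ at a pole of the second kind. In both cases the remaining factors contribute

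$$\prod_{n\in U,\ n\ne m}\frac{f(m-n)}{f(m'-n)}=(-1)^{\mathrm{ht}}\frac{H_{\tilde\nu}}{H_\nu}.\tag{3.7}$$

To verify (3.7), take $N\ge\ell(\nu)+k$ and $\beta_i=\nu_i+N-i$. The description of hook lengths in [17, I.1, Ex. 1] gives

$$H_\nu=\prod_{i\le N}\prod_{d=1}^{\beta_i}f(d)\Big/\prod_{i<j\le N}f(\beta_i-\beta_j).$$

Form the ratio $H_{\tilde\nu}/H_\nu$ and let $N\to\infty$. Since $f(d)\to1$, this proves (3.7) in absolute value. A factor on its left side is negative exactly when $n$ lies between $m$ and $m'$, which gives the sign.

Let $C_0$ and $C_\infty$ be the constant terms of $R\widetilde W$ expanded at $0$ and at $\infty$. The residues just computed sum to $C_\infty-C_0$. By (2.3),

$$\sum_{\nu^+}(-1)^{\mathrm{ht}}\mathcal L_{\lambda\mu\nu^+}-\sum_{\nu^-}(-1)^{\mathrm{ht}}\mathcal L_{\lambda\mu\nu^-}=\frac{f(k)}2\,H_\nu\,(C_0-C_\infty),\tag{3.8}$$

where $\nu^+$ and $\nu^-$ range over the partitions obtained by adding and removing a $k$-ribbon.

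To compute $C_0$, treat the power sums as independent variables and use

$$\Omega\circ\frac{\psi_x(z)}{\psi_x(cz)}=\frac{\psi_x(z)}{\psi_x(cz)}\,\exp\Big(\sum_r(1-c^r)z^r\frac{\partial}{\partial\bar p_r}\Big)\circ\Omega .$$

The exponential is exactly the shift of $\bar p_r$ in $\widetilde W$. Since $\Omega$ commutes with all shifts, (2.4) and (3.4) give

$$C_0=\Omega\,(EQ_\lambda)(x)\,Q_\mu(y)=\Big(1+\frac{2e_k(\lambda)}{f(k)}\Big)W_{\lambda\mu}.$$

The substitution $z\mapsto1/(cz)$ exchanges the two shifts in $\widetilde W$. By (3.6), it turns $R$ into $(-1)^k\psi_y(z)/\psi_y(cz)$. The same computation then gives

$$C_\infty=(-1)^k\Big(1+\frac{2e_k(\mu)}{f(k)}\Big)W_{\lambda\mu}.$$

The right side of (3.8) is thus $A_k\,\mathcal L_{\lambda\mu\nu}$, where

$$A_k=\frac{1-(-1)^k}{2}\,f(k)+e_k(\lambda)-(-1)^ke_k(\mu).\tag{3.9}$$

This coefficient does not depend on $\nu$.

***Step three: solving the recurrence.*** Let $F$ be the left side of (3.1), and let $\mathsf p_k=\sum_iu_i^k$. By the Murnaghan–Nakayama rule, multiplication by $\mathsf p_k$ adds $k$-ribbons with sign $(-1)^{\mathrm{ht}}$. Its adjoint $k\,\partial/\partial\mathsf p_k$ removes them. So Step two says that

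$$\Big(k\frac{\partial}{\partial\mathsf p_k}-\mathsf p_k\Big)F=A_kF\qquad\text{for all }k\ge1 .$$

These equations determine $F$ from its constant term:

$$F=\mathcal L_{\lambda\mu\emptyset}\,\exp\sum_{k\ge1}\frac1k\Big(\frac{\mathsf p_k^2}{2}+A_k\mathsf p_k\Big).\tag{3.10}$$

Now

$$\log\prod_{i<j}\frac1{1-u_iu_j}=\sum_k\frac{\mathsf p_k^2}{2k}-\sum_{k\text{ even}}\frac{\mathsf p_k}{k},\qquad 
\log\prod_i\frac{(-qu_i;q)_\infty}{(u_i;q)_\infty}=\sum_{k\text{ odd}}\frac{f(k)\mathsf p_k}{k}+\sum_{k\text{ even}}\frac{\mathsf p_k}{k}.$$

The terms $e_k(\lambda)$ and $-(-1)^ke_k(\mu)$ exponentiate to the products over $a$ and $b$ in (3.1). This proves (i).

***Step four: the constant term.*** Take $x=y=(q^{1/2},q^{3/2},\dots)$. The $q$-binomial theorem gives $Q_n=\theta_n$, and

$$(1-q^n)\,\theta_n=q^{1/2}(1+q^{n-1})\,\theta_{n-1}.\tag{3.11}$$

Write $W_{m,n}=W_{(m)(n)}$. From (2.5) we have $Q_{(m,0)}=W_{m,0}=W_{0,m}=\theta_m$, and

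$$Q_{(m,n)}+Q_{(m+1,n-1)}=\theta_m\theta_n-\theta_{m+1}\theta_{n-1},\qquad W_{m,n}-W_{m-1,n-1}=\theta_m\theta_n+\theta_{m-1}\theta_{n-1}.$$

Induction on $n$, using (3.11), yields

$$Q_{(m,n)}=\theta_m\theta_n\,\frac{q^n-q^m}{1-q^{m+n}}\quad(m>n),\qquad W_{m,n}=\theta_m\theta_n\,\frac{1+q^{m+n}}{q^m+q^n}.\tag{3.12}$$

By (2.5) and Schur's Pfaffian (6.3), $W_{\lambda\mu}$ is the Pfaffian of these two-part quantities. Its indices are the parts, ordered as $(\dots,\mu_2,\mu_1,\lambda_1,\lambda_2,\dots)$.

Assign $v=-q^{-\mu_b}$ to the part $\mu_b$ and $v=q^{\lambda_a}$ to the part $\lambda_a$. By (3.12), every entry $(i,j)$ with $i<j$ equals $(v_j-v_i)/(1-v_iv_j)$ times the two corresponding factors $\theta$. The second identity in (6.3) turns the Pfaffian into the product (3.2). This proves (ii).

***Step five: reciprocity.*** Let $Z$ be any specialization of the odd power sums, and let $Z^+$ be obtained by adding $1$ to each of them. Put

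$$\chi(z)=\frac{\psi_Z(z)}{1-z},\qquad B_\sigma(Z)=2^{-\ell(\sigma)}W_{\sigma\sigma}(Z,Z^+).$$

We first prove that

$$[s_{D(\sigma)}]\ \prod_{i<j}\frac1{1-u_iu_j}\prod_i\chi(u_i)=B_\sigma(Z).\tag{3.13}$$

Its top-degree part is the classical relation between $s_{D(\sigma)}$ and $Q_\sigma^2$.

Let $d=\ell(\sigma)$. By (6.4), the left side of (3.13) is

$$[z^\sigma w^\sigma]\ \prod_{i=1}^dw_i\,\chi(z_i)\chi(w_i)\prod_{i<j}\frac{(z_i-z_j)(w_i-w_j)}{(1-z_iz_j)(1-w_iw_j)}\prod_{i,j}\frac{1+z_iw_j}{z_i+w_j}.\tag{3.14}$$

For a kernel $K(z,w)$, let $\langle K\rangle$ be the $d\times d$ matrix with entries $[z^{\sigma_i}w^{\sigma_j}]\,\chi(z)\chi(w)K(z,w)$. Set

$$\alpha=\langle z-w\rangle,\quad\beta=\langle1+zw\rangle,\quad\gamma=\Big\langle\frac{(1+zw)(z-w)}{z+w}\Big\rangle,\quad\delta=\Big\langle\frac{(1+zw)(z-w)}{1-zw}\Big\rangle .$$

The matrix $\gamma$ does not depend on how $1/(z+w)$ is expanded. Indeed, $\chi(z)\chi(w)(1+zw)-1$ is divisible by $z+w$. The remaining term $(z-w)/(z+w)$ has degree zero and contributes nothing.

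Apply the second identity in (6.3) to (3.14), with $v=(-1/w_d,\dots,-1/w_1,z_1,\dots,z_d)$. Apply the first to $W_{\sigma\sigma}(Z,Z^+)$ in the form (2.5), using $\psi_Z(z)=(1-z)\chi(z)$ and $\psi_{Z^+}(w)=(1+w)\chi(w)$. In both Pfaffians, reverse the order of the $w$'s. Up to the common sign $(-1)^{d(d-1)/2}$, the results are $\operatorname{Pf}M$ and $\operatorname{Pf}N$ respectively, where

$$M=\frac12\begin{pmatrix}\delta-\alpha&\gamma+\beta\\ \gamma-\beta&-\delta-\alpha\end{pmatrix},\qquad N=\begin{pmatrix}-\gamma-\alpha&\delta+\beta\\ \delta-\beta&\gamma-\alpha\end{pmatrix}.$$

Direct multiplication gives $N=JMJ^{\mathsf T}$ with $J=\begin{pmatrix}I&-I\\ I&I\end{pmatrix}$. Since $\det J=2^d$, we get $\operatorname{Pf}N=2^d\operatorname{Pf}M$. This is (3.13).

Now define $Z_\lambda$ by $p_r(Z_\lambda)=q^r/(1-q^r)+e_r(\lambda)$. The set $U$ for $D(\lambda)$ is obtained from the negative half-integers by replacing each $\frac12-\lambda_a$ with $\frac12+\lambda_a$. Hence $x_{D(\lambda)}=q^{-1/2}Z_\lambda$ and $y_{D(\lambda)}=q^{1/2}Z_\lambda^+$. The two scalings cancel in $W_{\sigma\sigma}$, so (2.3) gives

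$$2^{-\ell(\sigma)}\mathcal L_{\sigma,\sigma,D(\lambda)}=H_{D(\lambda)}\,B_\sigma(Z_\lambda).\tag{3.15}$$

On the other hand, when $\mu=\lambda$ the square bracket in (3.1) equals $\psi_{Z_\lambda}(u_i)/(1-u_i)$. So (3.13) gives

$$\mathcal L_{\lambda,\lambda,D(\sigma)}=\mathcal L_{\lambda\lambda\emptyset}\,B_\sigma(Z_\lambda).\tag{3.16}$$

Setting $\lambda=\emptyset$ in both equations shows that $\mathcal L_{\sigma\sigma\emptyset}=2^{\ell(\sigma)}H_{D(\sigma)}$ for every $\sigma$. Insert this value of $\mathcal L_{\lambda\lambda\emptyset}$ into (3.16) and compare with (3.15). This proves (iii). ∎

**Consequences.** Taking the coefficient of $s_\nu$ in (3.1) gives

$$\mathcal L_{\lambda\mu\nu}=\mathcal L_{\lambda\mu\emptyset}\sum_{\tau\subseteq\nu}H_\tau\,s_{\nu/\tau}\Big|_{\mathsf p_k=e_k(\lambda)-(-1)^ke_k(\mu)} .$$

In contrast to (2.1), the number of terms does not grow with $\lambda$ and $\mu$. For example,

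$$\mathcal L_{\lambda\mu(1)}=\mathcal L_{\lambda\mu\emptyset}\Big(\frac{1+q}{1-q}+e_1(\lambda)+e_1(\mu)\Big).$$

This gives $\mathcal S_{(1)(1)(1)}=4q^{-1}+18+O(q)$, as it should. The minimal array has two components, and the three ways of adding a box have weights $2$, $8$ and $8$.

Two vertices can also be glued along the third leg in closed form. Let $\tilde A_k$ be (3.9) for a second pair $\tilde\lambda,\tilde\mu$. Then, as formal series in $z$,

$$\sum_\nu z^{|\nu|}\mathcal L_{\lambda\mu\nu}\mathcal L_{\tilde\lambda\tilde\mu\nu}=\mathcal L_{\lambda\mu\emptyset}\mathcal L_{\tilde\lambda\tilde\mu\emptyset}\prod_{k\ge1}\frac1{\sqrt{1-z^{2k}}}\exp\frac{2z^kA_k\tilde A_k+z^{2k}(A_k^2+\tilde A_k^2)}{2k(1-z^{2k})}.$$

Indeed, the left side is the Hall scalar product of two series (3.10), one evaluated at $zu$. It factorizes over $k$, and each factor is Mehler's formula for Hermite polynomials. With empty external legs it reduces to a case of the $q$-Nekrasov–Okounkov formula (see [18]).

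## 4 The refined shifted vertex

The factorization (3.2) does not survive refinement. By (2.2),

$$\frac{\mathcal T_{(1)(1)\emptyset}}{\mathcal T_{\emptyset\emptyset\emptyset}}=\frac{2\,(1-q+t+qt)}{(1-q)(1-t)} .$$

The numerator is irreducible and has a two-dimensional Newton polygon. So this function is not a ratio of products of binomials in $q,t$. A Pfaffian formula does survive, and it allows an independent weight on every diagonal.

Let $(\xi_m)_{m\in\mathbb Z+1/2}$ be positive and strictly decreasing, with $\sum_{m>0}(\xi_m+\xi_{-m}^{-1})<\infty$. Let $V_{\lambda\mu\nu}(\xi)$ be (2.1) at $x=(\xi_m^{-1})_{m\in U}$ and $y=(\xi_m)_{m\notin U}$. A box on diagonal $k$ then has weight $\xi_{k+1/2}/\xi_{k-1/2}$.

The choice $\xi_m=q^m$ gives $\mathcal S_{\lambda\mu\nu}$. For each $\nu$, the alphabets in (2.2) define a sequence $\xi$ that gives $\mathcal T_{\lambda\mu\nu}$. In that case a diagonal has weight $t$ after an up step and $q$ after a down step.

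Put $x^0=(\xi_m^{-1})_{m<0}$ and $y^0=(\xi_m)_{m>0}$, and define

$$\rho_m=-\operatorname{sgn}(m)\,\xi_m,\qquad g_{mm'}=\frac{\xi_m+\xi_{m'}}{|\xi_m-\xi_{m'}|},\qquad \omega_m=\left(\frac{\prod_{m'>\max(m,0)}g_{mm'}}{\prod_{m'<\min(m,0)}g_{mm'}}\right)^{\operatorname{sgn}m}.$$

We use three families of labels, in the following order:

1. barred integers $\bar1,\bar2,\dots$;
2. half-integers $m$, in increasing order;
3. integers $\dots,2,1,0$.

Define a skew-symmetric matrix $G$ on these labels by its entries above the diagonal:

$$\begin{aligned}
G(\bar k,\bar n)&=Q_{(n,k)}(y^0), & G(n,k)&=Q_{(n,k)}(x^0),\\
G(\bar n,m)&=\omega_m\,Q_n(y^0,\rho_m), & G(m,n)&=\omega_m\,Q_n(x^0,-\rho_m^{-1}),\\
G(\bar k,n)&=W_{(n)(k)}(x^0,y^0),\qquad & G(m,m')&=\omega_m\omega_{m'}\,\frac{\rho_m-\rho_{m'}}{\rho_m+\rho_{m'}} .
\end{aligned}$$

Let $\mathcal F_\nu$ be the symmetric difference of $U$ and the negative half-integers. For $\nu=(a_1,\dots,a_d\mid b_1,\dots,b_d)$, it consists of the numbers $a_i+\frac12$ and $-b_i-\frac12$.

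**Proposition 2.** *Let $I$ consist of the barred parts of $\mu$, the set $\mathcal F_\nu$ and the parts of $\lambda$, together with $0$ if $\ell(\lambda)+\ell(\mu)$ is odd. Then*

$$V_{\lambda\mu\nu}(\xi)=V_{\emptyset\emptyset\emptyset}(\xi)\ \operatorname{Pf}\big(G(i,j)\big)_{i,j\in I}.\tag{4.1}$$

For fixed $\xi$, all normalized three-leg amplitudes are thus principal sub-Pfaffians of one matrix. In the refined specialization, $\xi$ and hence $G$ depend on $\nu$.

Pfaffians indexed by the parts of strict partitions are classical; see [19]. What (4.1) adds is that the third leg, including its hook product, enters the same Pfaffian.

***Step one: the prefactor.*** The infinite product in (2.1) is $\prod_{m<m'}g_{mm'}^{\,n_m(1-n_{m'})}$, where $n=\mathbf 1_U$. Write $n=n^0+\epsilon$, with $n^0$ the indicator of $m<0$. Then $\epsilon_m=\operatorname{sgn}m$ on $\mathcal F_\nu$, and $\epsilon_m=0$ elsewhere. We have

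$$n_m(1-n_{m'})=n^0_m(1-n^0_{m'})+\epsilon_m(1-n^0_{m'})-n^0_m\epsilon_{m'}-\epsilon_m\epsilon_{m'} .$$

All the resulting products converge absolutely. The first term gives $V_{\emptyset\emptyset\emptyset}(\xi)$. The next two give $\prod_{m\in\mathcal F_\nu}\omega_m$. The last gives

$$\prod_{m<m'\text{ in }\mathcal F_\nu}\frac{\rho_m-\rho_{m'}}{\rho_m+\rho_{m'}} .$$

***Step two: merging the three legs.*** The alphabets $x,y$ differ from $x^0,y^0$ only at the sites of $\mathcal F_\nu$. Thus

$$\psi_x(z)=\psi_{x^0}(z)\prod_{m\in\mathcal F_\nu}\frac{\rho_m-z}{\rho_m+z},\qquad \psi_y(w)=\psi_{y^0}(w)\prod_{m\in\mathcal F_\nu}\frac{-1/w-\rho_m}{-1/w+\rho_m}.$$

Substitute these into (2.5) and multiply by the result of Step one. This gives

$$\frac{V_{\lambda\mu\nu}(\xi)}{V_{\emptyset\emptyset\emptyset}(\xi)}=\prod_{m\in\mathcal F_\nu}\omega_m\cdot[z^\lambda w^\mu]\ \prod_{i<j}\frac{\zeta_i-\zeta_j}{\zeta_i+\zeta_j}\prod_a\psi_{x^0}(z_a)\prod_b\psi_{y^0}(w_b),$$

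where the list $\zeta$ now has the numbers $\rho_m$, $m\in\mathcal F_\nu$, inserted between $-1/w_1$ and $z_1$.

By (6.3), the product over $i<j$ is a Pfaffian. In each term of that Pfaffian, each variable occurs in exactly one factor. Coefficients can therefore be extracted entry by entry, and the resulting entries are those of $G$. ∎

## 5 Conclusion

We have evaluated the sum over $\eta$ in the shifted topological vertex for all boundary conditions. The results are:

**(a)** the two-leg product (3.2) and the three-leg product generating function (3.1);

**(b)** the reciprocity law (3.3), which takes the place of cyclic symmetry;

**(c)** the three-leg Pfaffian (4.1), which covers the refined vertex and arbitrary diagonal weights.

Results (a) and (b) are proved for $t=q$, and Section 4 shows that (3.2) has no binomial analogue for $\mathcal T_{\lambda\mu\nu}$. Kawanaka's identity does have a Macdonald polynomial version [20]. We leave open whether some other refinement of the strict legs extends that version as (3.1) extends the original.

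## 6 Appendix

**Schur $Q$-functions.** We use the following facts from [17, III.5 and III.8]. The $Q_\lambda$, for strict $\lambda$, form a basis of $\mathbb Q[p_1,p_3,\dots]$. For the scalar product in which $p_r$ has adjoint $\frac r2\,\partial/\partial p_r$, one has $\langle Q_\lambda,Q_\mu\rangle=2^{\ell(\lambda)}\delta_{\lambda\mu}$. The skew functions are defined by $Q_\lambda(x,x')=\sum_\eta Q_{\lambda/\eta}(x)Q_\eta(x')$ and $P_{\lambda/\eta}=2^{\ell(\eta)-\ell(\lambda)}Q_{\lambda/\eta}$. Moreover,

$$Q_\lambda(x)=[z^\lambda]\ \prod_{a<b}\frac{1-z_b/z_a}{1+z_b/z_a}\prod_a\psi_x(z_a).\tag{6.1}$$

Equivalently [21], $Q_\lambda=\phi_{\lambda_1}\phi_{\lambda_2}\cdots1$, where

$$\phi(z)=\sum_n\phi_nz^n=\psi_x(z)\exp\Big(-\sum_{r\text{ odd}}z^{-r}\frac\partial{\partial p_r}\Big),\qquad \{\phi_m,\phi_n\}=2(-1)^m\delta_{m+n,0},\tag{6.2}$$

and $\phi_{-n}1=0$ for $n>0$.

**Schur's Pfaffian.** For an even number of variables,

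$$\operatorname{Pf}\Big(\frac{\zeta_i-\zeta_j}{\zeta_i+\zeta_j}\Big)=\prod_{i<j}\frac{\zeta_i-\zeta_j}{\zeta_i+\zeta_j},\qquad \operatorname{Pf}\Big(\frac{v_j-v_i}{1-v_iv_j}\Big)=\prod_{i<j}\frac{v_j-v_i}{1-v_iv_j}.\tag{6.3}$$

The second identity is the first with $\zeta=(1-v)/(1+v)$.

**Frobenius coefficients.** For a symmetric series $F$, let $F(z|w)$ be its value at $\mathsf p_k=\sum_iz_i^k-\sum_i(-w_i)^k$. Expanding in $w_j/z_i$, we have

$$[s_{(a_1,\dots,a_d\mid b_1,\dots,b_d)}]\,F=[z^aw^b]\ \frac{\prod_{i<j}(z_i-z_j)(w_i-w_j)}{\prod_{i,j}(z_i+w_j)}\,F(z|w).\tag{6.4}$$

To see this, start from the hook case

$$s_{(a|b)}(u)=[z^aw^b]\ \frac1{z+w}\prod_n\frac{1+wu_n}{1-zu_n}.$$

Apply Giambelli's formula and Cauchy's determinant, then take the Hall scalar product with $F$.

**Proof of (2.1).** We follow the slicing method of [2, 5]. Assume that $x,y$ are positive and summable, with $x_iy_j<1$ for $(i,j)\notin\nu$.

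The arrays $\pi$ correspond bijectively to sequences of strict partitions running from $\mu$ to $\lambda$ that interlace upward at steps in $U$ and downward at the others. In one variable, $Q_{\alpha/\beta}$ and $P_{\alpha/\beta}$ vanish unless $\alpha_1\ge\beta_1\ge\alpha_2\ge\cdots$. In that case

$$Q_{\alpha/\beta}(z)=2^{\#(\alpha\setminus\beta)}z^{|\alpha|-|\beta|},\qquad P_{\alpha/\beta}(z)=2^{\#(\beta\setminus\alpha)}z^{|\alpha|-|\beta|},$$

where the differences are taken between sets of parts.

Use $Q$ at up steps and $P$ at down steps. A factor $2$ then arises whenever a diagonal has a part that the previous diagonal lacks. By strictness, equal positive entries on neighbouring diagonals lie in adjacent cells. So each component contributes one factor $2$, except for the $\ell(\mu)$ components that come from $k=-\infty$.

Now restrict to sequences that are constant for $k\ge N$ and for $k\le-N$. Move all down steps to the left, using the skew Cauchy identity

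$$\sum_\alpha Q_{\alpha/\beta}(x_i)P_{\alpha/\gamma}(y_j)=\frac{1+x_iy_j}{1-x_iy_j}\sum_\eta P_{\beta/\eta}(y_j)Q_{\gamma/\eta}(x_i).$$

The step $x_i$ precedes the step $y_j$ exactly when $(i,j)\notin\nu$, which produces the product in (2.1). What remains is $\sum_\eta P_{\mu/\eta}(y)Q_{\lambda/\eta}(x)=2^{-\ell(\mu)}W_{\lambda\mu}$. Restore the factor $2^{\ell(\mu)}$ and let $N\to\infty$ by monotone convergence.

**Proof of (2.2).** For $(i,j)\notin\nu$, put $a=j-1-\nu_i$ and $l=i-1-\nu'_j$, so that $x_iy_j=q^at^{l+1}$. It suffices to show that each pair $(a,l)$ occurs exactly once more outside $\nu$ than it occurs as an arm and leg inside $\nu$. This is a result of Bessenrodt [22], and here is a short argument.

Put $h=a+l+1$ and $N(m)=\#\big(U\cap[m,m+h)\big)$. As $m$ increases, $N(m)$ moves from $h$ to $0$ in steps of size at most one. Its steps from $l+1$ to $l$ correspond to the outside cells of type $(a,l)$. Its steps from $l$ to $l+1$ correspond to the inside cells of that type. The former exceed the latter by one.
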